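\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}

\title{\sffamily\bfseries Hilbert's tenth problem for simply connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every number field satisfying the $abc$ conjecture, we show that no algorithm decides whether a smooth projective variety has a rational point, even if the variety is simply connected and has trivial Chow group of zero-cycles. The proof rests on an unconditional criterion: one variety whose rational points exist but are not Zariski dense suffices to encode every Diophantine set in its geometric stable birational class. We apply this criterion to an explicit sextic cover of a rational threefold.
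\end{abstract}

\section{Introduction}
\subsection{History of the problem}
Davis, Putnam, Robinson \cite{DPR} and Matiyasevich \cite{Ma} proved that the recursively enumerable subsets of $\Z$ are Diophantine, so that no algorithm decides the solvability of polynomial equations in integers. The same conclusion over all rings of integers was reached by Koymans--Pagano \cite{KP}, and shortly afterwards by Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS}.

Rational points followed in 2026. A negative answer over $\Q$ was given in a preprint of OpenAI \cite{OAI1}. Bhargava--Burungale then proved that $\Z$ is Diophantine in $\Q$ \cite{BB1}, in every totally real field, and in every number field satisfying the $abc$ conjecture \cite{BB2}; see also Pasten--Vidaux \cite{PV}. A proof of the $abc$ conjecture over number fields has since been announced \cite{OAI2}.

It is therefore natural to ask where, among all varieties, undecidability begins. We call a variety \emph{nice} if it is smooth, projective and geometrically integral. Two facts are known:
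\begin{itemize}
\item the problem for nice varieties is as hard as the general problem, by Poonen \cite{Po2};
\item the problem for nice rationally connected varieties is decidable if, as Colliot-Th\'el\`ene conjectures \cite{CT}, the Brauer--Manin obstruction is the only one for them; see \cite[Remark 5.3]{Po1}.
\end{itemize}
A nice rationally connected variety $X$ has two basic properties. For every embedding of the ground field into $\C$, the manifold $X(\C)$ is simply connected and the degree map $\CH_0(X_\C) \to \Z$ is an isomorphism. We call any nice variety with these properties \emph{simply connected}, respectively \emph{$\CH_0$-trivial}. The first property rules out descent along \'etale covers. The second implies that $X$ has no non-zero holomorphic $p$-form for $p > 0$.

\subsection{Our results}
We show that the two properties together are not enough for decidability.

\begin{theorem}
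\label{tMain1}
Let $K$ be a number field over which the $abc$ conjecture holds. Then no algorithm decides whether a nice, simply connected, $\CH_0$-trivial variety over $K$ has a rational point.
\end{theorem}

The undecidable instances can be taken to be the fibres of one smooth family over an open subset of the affine line. This comes from the following unconditional result. We say that a nice variety $X$ is \emph{of type $S$} if $X$ and $S \times \PP^M$ become birational over $\overline{K}$ for some $M$.

\begin{theorem}
\label{tMain2}
Let $K$ be a number field and let $S$ be a nice variety over $K$. Assume that $S(K)$ is neither empty nor Zariski dense. Let $D \subseteq K$ be Diophantine over $K$. Then there exist a dense open subset $T \subseteq \A^1_K$ and a smooth projective morphism $\cX \to T$ such that, for all $a \in T(K)$, the fibre $\cX_a$ is a nice variety of type $S$ and
$$
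\cX_a(K) \neq \varnothing \Longleftrightarrow a \in D.
$$
\end{theorem}

The next corollary does not use the $abc$ conjecture.

\begin{corollary}
\label{cMain}
Let $K$ be a totally real number field.
\begin{itemize}
\item[(a)] No algorithm decides whether a nice $\CH_0$-trivial variety over $K$ has a rational point.
\item[(b)] Suppose that some algorithm decides whether a nice geometrically rational variety over $K$ has a rational point. Then every such variety with a rational point has a Zariski dense set of rational points. The same holds for rationally connected varieties.
\end{itemize}
\end{corollary}

For instance, any algorithm for geometrically rational varieties over $\Q$, however it works, would imply the density of rational points on every del Pezzo surface of degree $1$ over $\Q$.

These results are more modest than the undecidability theorems on which they build. They give no new undecidable field, and they do not settle the cases of $\C(t)$ or $\Q^{\mathrm{ab}}$. We have not checked the proof in \cite{OAI2}, so we keep the $abc$ conjecture as an explicit hypothesis of Theorem \ref{tMain1}.

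\subsection{Multiple fibres}
The idea behind Theorem \ref{tMain2} is as follows. Suppose that a function $h$ with nowhere vanishing differential is zero at all rational points of an open subset of $S$. For a non-zero polynomial $f$, the equation
$$
z \, h(x) = f(y), \qquad z \neq 0,
$$
then defines a smooth variety birational to $S \times \A^n$, which has a rational point exactly when $f$ has a rational zero. Poonen's Ch\^atelet surface bundle \cite{Po2} lets us pass to a projective variety without acquiring points on the boundary. The use of a base with few rational points goes back to \cite{Po3}.

It remains to find a suitable $S$. Campana \cite{Cam} observed that a fibre whose components have multiplicities $2$ and $3$ restricts rational points without producing an \'etale cover. Further surfaces of this kind are due to Stoppino \cite{Sto}. Smeets \cite{Sme} combined Campana's observation with $abc$ to obtain simply connected counterexamples to the Hasse principle with no Brauer--Manin obstruction. Bartsch--Campana--Javanpeykar--Wittenberg \cite{BCJW} constructed related threefolds fibred in Enriques and K3 surfaces.

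We need simple connectedness and $\CH_0$-triviality at once. Our threefold is a cyclic cover of degree $6$ of $R \times \PP^1$, where $R$ is the rational elliptic surface with a section of order $6$. The covering group acts by translations on a family of genus one curves, which controls zero-cycles in the manner of Bloch--Kas--Lieberman \cite{BKL}. The factor $\PP^1$ contributes branch points of orders $2$ and $3$, which kill the fundamental group.

\subsection{Layout of the paper}
Section \ref{sRed} deduces Theorem \ref{tMain1} and Corollary \ref{cMain} from Theorem \ref{tMain2} and from the existence of two particular varieties, stated as Theorem \ref{tExample}. Section \ref{sBackground} contains what we need about heights, Ch\^atelet surfaces and the surface $R$. We prove Theorem \ref{tMain2} in Section \ref{sEncode} and Theorem \ref{tExample} in Section \ref{sExample}.

\section{Initial reductions}
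\label{sRed}
A set $D \subseteq K$ is Diophantine over $K$ if there is $f \in K[a, y_1, \dots, y_n]$ with
\begin{equation}
\label{eDioph}
D = \{a \in K : f(a, y) = 0 \text{ for some } y \in K^n\}.
\end{equation}
Systems of equations give nothing more, since two equations can be merged by means of an anisotropic binary form. We use two known results.

\begin{lemma}
\label{lBB}
Let $K$ be a number field that is totally real or satisfies the $abc$ conjecture. Then every recursively enumerable subset of $\Z$ is Diophantine over $K$.
\end{lemma}

\begin{proof}
The set $\Z$ is Diophantine over $K$ by \cite[Theorem A and Corollary 1.4]{BB2}. Now apply \cite{DPR, Ma}.
\end{proof}

\begin{lemma}
\label{lInvariant}
Let $X$ be a nice variety of type $S$. If $S$ is simply connected, $\CH_0$-trivial, geometrically rational or rationally connected, then $X$ has the same property.
\end{lemma}

\begin{proof}
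Each property is a birational invariant of smooth projective complex varieties and is preserved on taking the product with $\PP^M$.
\end{proof}

The following theorem supplies the varieties to which we apply Theorem \ref{tMain2}.

\begin{theorem}
\label{tExample}
There exist a nice threefold $S_1$ and a nice surface $S_2$ over $\Q$, each with a rational point, such that
\begin{itemize}
\item[(i)] $S_1(K)$ is not Zariski dense for any number field $K$ satisfying the $abc$ conjecture;
\item[(ii)] $S_2(K)$ is not Zariski dense for any number field $K$;
\item[(iii)] $S_1$ and $S_2$ are $\CH_0$-trivial;
\item[(iv)] $S_1$ is simply connected.
\end{itemize}
\end{theorem}

\begin{proof}[Proof that Theorems \ref{tMain2} and \ref{tExample} imply Theorem \ref{tMain1} and Corollary \ref{cMain}]
Let $K$ be as in Lemma \ref{lBB} and let $S$ satisfy the hypothesis of Theorem \ref{tMain2}. Apply that theorem to a set $D \subseteq \Z$ that is recursively enumerable but not recursive. The family $\cX \to T$ is fixed, so equations for $\cX_a$ can be computed from $a$, and only finitely many integers lie outside $T$. An algorithm for rational points on nice varieties of type $S$ would thus decide membership in $D$. Hence no such algorithm exists.

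By Lemma \ref{lInvariant}, the choice $S = (S_1)_K$ gives Theorem \ref{tMain1} and the choice $S = (S_2)_K$ gives Corollary \ref{cMain}$(a)$. For Corollary \ref{cMain}$(b)$, take for $S$ a counterexample to the conclusion.
\end{proof}

\section{Background theory}
\label{sBackground}

\subsection{Heights}
Let $K$ be a number field. We normalize its absolute values so that the product formula holds and $|u|_\fp = (N\fp)^{-v_\fp(u)}$ at each prime $\fp$. Put $\mathrm{ht}(u) := \sum_v \log \max(1, |u|_v)$. For $u \in K^\ast$ we have
\begin{equation}
\label{eZeros}
\sum_\fp \max(0, v_\fp(u)) \log N\fp \leq \mathrm{ht}(1/u) = \mathrm{ht}(u).
\end{equation}
For $u \in K - \{0, 1\}$, let $r(u)$ be the sum of $\log N\fp$ over the primes with $v_\fp(u) \neq 0$ or $v_\fp(u - 1) > 0$. The \emph{$abc$ conjecture over $K$} states that for every $\epsilon > 0$ there is a constant $C$ such that
\begin{equation}
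\label{eabc}
\mathrm{ht}(u) \leq (1 + \epsilon) \, r(u) + C \quad \text{for all } u \in K - \{0, 1\}.
\end{equation}

\subsection{Ch\^atelet surfaces}
The following is the main construction of \cite{Po2}.

\begin{theorem}[Poonen]
\label{tPoonen}
Let $K$ be a number field. There exist $\alpha \in K^\ast$, a projective $K$-variety $V_0$ and a morphism $\mu_0: V_0 \to \PP^1$ with the following properties. The generic fibre of $\mu_0$ is a smooth projective model of a Ch\^atelet surface $y^2 - \alpha z^2 = P(x)$, where $P$ has coefficients in the function field of $\PP^1$. Exactly one point of $\PP^1(K)$ lies outside $\mu_0(V_0(K))$.
\end{theorem}

It will be convenient to control all the rational fibres at once.

\begin{lemma}
\label{lChatelet}
There exist $\alpha \in K^\ast$, a projective $K$-scheme $V$, a morphism $\mu: V \to \PP^1$ and an open subset $W \subseteq \A^1_K$ containing $\A^1(K)$ such that
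\begin{itemize}
\item[(a)] $\mu(V(K)) = \A^1(K)$;
\item[(b)] $\mu$ is smooth over $W$, and for every field $F \supseteq K$ and every $w \in W(F)$, the fibre $V_w$ is a geometrically integral surface that is rational over $F(\sqrt{\alpha})$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\mu_0$ as in Theorem \ref{tPoonen} and move the omitted point to $\infty$. Over $K(\sqrt{\alpha})$ the equation of the generic fibre becomes $y'z' = P(x)$, so this fibre becomes rational. By spreading out, $(b)$ holds for $\mu_0$ over some dense open subset $W_0 \subseteq \A^1_K$.

Let $b_1, \dots, b_k$ be the points of $\A^1(K)$ outside $W_0$. Choose a prime $\fp$ at which they are all integral, and choose $c \in K$ with $v_\fp(c) = -1$. No $b_i - c$ is a square, so the map $q(t) := t^2 + c$ sends $\A^1(K)$ into $W_0$. It also fixes $\infty$. Let $\mu$ be the base change of $\mu_0$ along $q$, and put $W := q^{-1}(W_0)$.
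\end{proof}

\subsection{Elliptic curves with a point of order six}
Put $b := t + t^2$ and consider the Tate normal form
\begin{equation}
\label{eTate}
E_t: y^2 + (1 - t) xy - by = x^3 - bx^2,
\end{equation}
with discriminant $\Delta(t) = t^6 (t + 1)^3 (9t + 1)$. Let $R$ be the smooth surface over $\Q$ with coordinates $(t, x, y)$ defined by \eqref{eTate} and $\Delta(t) \neq 0$. Set
$$
f_2 := x - t, \qquad f_3 := y + (1 + t)(x - b), \qquad f_6 := f_2^3 f_3^2.
$$

\begin{lemma}
\label{lTate}
\begin{itemize}
\item[(a)] The surface $R$ is rational.
\item[(b)] Let $t$ be an element of a field with $\Delta(t) \neq 0$. Then $\mathrm{div}(f_6) = 6Z$ on $E_t$, where $Z$ is a divisor whose class has exact order $6$.
\item[(c)] Let $K$ be a number field and let $(t, x, y) \in R(K)$ be a point with $f_6 \neq 0$. If $v_\fp(t) \geq 0$ and $v_\fp(\Delta(t)) = 0$, then $6$ divides $v_\fp(f_6(t, x, y))$.
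\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, substitute $x = tX$ and $y = t^2Y$ in \eqref{eTate} and divide by $t^3$. The resulting equation
$$
t \, (Y^2 - XY - Y + X^2) + (XY - X^3 - Y + X^2) = 0
$$
is linear in $t$.

For $(b)$, restrict the difference of the two sides of \eqref{eTate} to the lines $f_2 = 0$ and $f_3 = 0$. This gives $(y - t^2)^2$ and $-(x - b)^3$ respectively. With $T_2 := (t, t^2)$ and $T_3 := (b, 0)$ we therefore have
$$
\mathrm{div}(f_2) = 2(T_2) - 2(O), \qquad \mathrm{div}(f_3) = 3(T_3) - 3(O).
$$
Hence $T_2$ and $T_3$ have orders $2$ and $3$, and we may take $Z := (T_2) + (T_3) - 2(O)$.

In the situation of $(c)$, equation \eqref{eTate} defines a smooth proper curve over the local ring at $\fp$. The function $f_6$ has neither a zero nor a pole along the special fibre. Its divisor on this model is thus $6$ times the closure of $Z$, which is a Cartier divisor. Pulling it back along the section defined by $(x, y)$ proves $(c)$.
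\end{proof}

\section{Encoding Diophantine sets}
\label{sEncode}
In this section we prove Theorem \ref{tMain2}. Fix $K$, $S$ and $D$ as in its statement, and write $d := \dim S$.

\begin{lemma}
\label{lFunction}
There exist an affine open subset $S^\circ \subseteq S$ and a smooth morphism $h: S^\circ \to \A^1$ such that $S^\circ(K)$ is non-empty and $h$ vanishes on $S^\circ(K)$.
\end{lemma}

\begin{proof}
Let $Z$ be the Zariski closure of $S(K)$ with its reduced structure. The smooth locus of $Z$ is open and dense, so it contains a point $x_0 \in S(K)$. Since $Z \neq S$, the tangent space of $Z$ at $x_0$ has dimension less than $d$. Hence the ideal of $Z$ at $x_0$ contains a function $h$ with $dh(x_0) \neq 0$. Take for $S^\circ$ an affine neighbourhood of $x_0$ on which $h$ is regular, $h$ vanishes along $Z$, and $dh$ has no zero.
\end{proof}

Choose $f$ as in \eqref{eDioph}. We may assume that $f \neq 0$, since $D = K$ is also defined by $f = y_1$. Consider the affine scheme
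$$
\cU := \{(a, x, y, z) \in \A^1 \times S^\circ \times \A^n \times \Gm : z \, h(x) = f(a, y)\},
$$
and write $\cU_a$ for its fibre over $a \in \A^1$.

\begin{lemma}
\label{lAffine}
\begin{itemize}
\item[(a)] The scheme $\cU$ is smooth and geometrically integral.
\item[(b)] For all but finitely many $a \in K$, the fibre $\cU_a$ is geometrically integral and birational to $S \times \A^n$.
\item[(c)] For all $a \in K$, we have $\cU_a(K) \neq \varnothing$ if and only if $a \in D$.
\end{itemize}
\end{lemma}

\begin{proof}
The projection $\cU \to \A^1 \times \A^n \times \Gm$ is the base change of $h$ along the function $f/z$. It is therefore smooth of relative dimension $d - 1$, so $\cU \to \A^1$ is smooth of relative dimension $d + n$.

For all but finitely many $a$, the polynomial $f_a := f(a, \cdot)$ is non-zero. For such $a$, the closed subset of $\cU_a$ on which $h$ vanishes is
$$
\{h = 0\} \times \{f_a = 0\} \times \Gm,
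$$
which has dimension at most $d + n - 1$. Its complement is therefore dense in $\cU_a$. Forgetting $z$ identifies this complement with the open subset $\{h \neq 0\} \times \{f_a \neq 0\}$ of $S^\circ \times \A^n$. This proves $(b)$, and the same argument with $a$ as an extra variable completes the proof of $(a)$.

A rational point of $\cU_a$ satisfies $h(x) = 0$ by Lemma \ref{lFunction}, hence $f(a, y) = 0$. Conversely, if $f(a, y) = 0$ and $x \in S^\circ(K)$, then $(a, x, y, 1) \in \cU_a(K)$. This is $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain2}]
Embed $\cU$ as a closed subscheme of $\A^1 \times \A^N$, compatibly with the projections to the first factor. Let $V$, $\mu$ and $W$ be as in Lemma \ref{lChatelet}, and put $\cU' := \cU \cap (\A^1 \times W^N)$. Since $W$ contains $\A^1(K)$, we have $\cU'(K) = \cU(K)$.

The open subset $\cU'$ is dense in $\cU$. Otherwise some coordinate would map $\cU$ onto a closed point of $\A^1 - W$. The residue field of that point is a proper finite extension of $K$, which cannot embed in the function field of the geometrically integral variety $\cU$.

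Define
$$
\cY := \{(a, v_1, \dots, v_N) \in \A^1 \times V^N : (a, \mu(v_1), \dots, \mu(v_N)) \in \cU'\}.
$$
By Lemma \ref{lChatelet}, the morphism $\cY \to \cU'$ is smooth, has geometrically integral fibres, and is surjective on $K$-points. In particular $\cY$ is smooth and integral. Lemma \ref{lAffine}$(c)$ now gives
\begin{equation}
\label{eY}
\cY_a(K) \neq \varnothing \Longleftrightarrow a \in D
\end{equation}
for all $a \in K$. Moreover, Lemma \ref{lChatelet}$(b)$ and Lemma \ref{lAffine}$(b)$ show that, for all but finitely many $a \in K$, the fibre $\cY_a$ is geometrically integral and becomes birational to $S \times \PP^{n + 2N}$ over $K(\sqrt{\alpha})$.

Let $\overline{\cY}$ be the closure of $\cY$ in $\A^1 \times V^N$. Every $K$-point of $\A^1 \times V^N$ lies in the open subset $\A^1 \times \mu^{-1}(W)^N$ by Lemma \ref{lChatelet}$(a)$, and $\cY$ is closed in this open subset. Hence $\overline{\cY}(K) = \cY(K)$.

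Choose a projective resolution of singularities $\cX \to \overline{\cY}$ that is an isomorphism over $\cY$. Then $\cX$ is projective over $\A^1$ and
\begin{equation}
\label{eX}
\cX(K) = \cY(K).
\end{equation}
By generic smoothness, and because $\cX - \cY$ has smaller dimension than $\cX$, there is a dense open subset $T \subseteq \A^1$ over which $\cX$ is smooth and $\cY$ is dense in every fibre. Remove from $T$ the finitely many exceptional values of $a$ found above. For $a \in T(K)$ the fibre $\cX_a$ is then nice and of type $S$, and the theorem follows from \eqref{eY} and \eqref{eX}.
\end{proof}

\section{Proof of Theorem \ref{tExample}}
\label{sExample}

\subsection{First steps}
Define a function $g$ on $R$ and a function $\varphi$ on $\PP^1$ by
$$
g := (t^5 - 1) f_6, \qquad \varphi(s) := s^3 \left(\frac{s - 1}{s + 1}\right)^2.
$$
The orders of $\varphi$ at $0, \infty, 1, -1$ are $3, -3, 2, -2$ respectively. The polynomials $t^5 - 1$ and $\Delta(t)$ have no common root, and $g$ has a simple zero along the curve $t = 1$ in $R$.

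Let $R^\circ \subseteq R$ be the open subset on which $g \neq 0$, and let $P^\circ := \PP^1 - \{0, \infty, 1, -1\}$. The point $Q$ with coordinates $(t, x, y) = (2, 0, 0)$ lies in $R^\circ(\Q)$. Put $c_1 := g(Q) \varphi(2)$ and $c_2 := g(Q)$, and define finite \'etale covers of degree $6$ by
\begin{align*}
U_1 &\to R^\circ \times P^\circ, & c_1 w^6 &= g(t, x, y) \, \varphi(s), \\
U_2 &\to R^\circ, & c_2 w^6 &= g(t, x, y).
\end{align*}
Both $U_1$ and $U_2$ are geometrically integral because $g$ has a simple zero, and both have a rational point with $w = 1$.

Fix a nice compactification $\overline{R}$ of $R$ over $\Q$, and set $B_1 := \overline{R} \times \PP^1$ and $B_2 := \overline{R}$. These varieties are rational by Lemma \ref{lTate}$(a)$. For $i \in \{1, 2\}$, we let $S_i$ be a nice compactification of $U_i$ over $\Q$ to which the covering map extends as a morphism $\rho_i: S_i \to B_i$. Since the covering map is finite, $U_i$ is the full preimage under $\rho_i$ of its image.

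\subsection{Rational points}
Let $K$ be a number field. Choose a finite set $\Sigma$ of primes of $K$ that contains the primes dividing $10$, those at which $c_1$ or $c_2$ is not a unit, and those dividing the resultant of $t^5 - 1$ and $\Delta(t)$.

\begin{lemma}
\label{lContact}
Let $t$ be the first coordinate of a point of $U_i(K)$. Let $\fp \not\in \Sigma$ and assume that $k := v_\fp(t^5 - 1)$ is positive. If $i = 1$, then $k \geq 2$. If $i = 2$, then $6 \mid k$.
\end{lemma}

\begin{proof}
The element $t$ is integral at $\fp$, and $\Delta(t)$ is a unit by the choice of $\Sigma$. Lemma \ref{lTate}$(c)$ gives $v_\fp(g) \equiv k \bmod 6$. For $i = 2$ this finishes the proof.

For $i = 1$ we obtain $k \equiv -v_\fp(\varphi(s)) \bmod 6$. As $\fp$ is odd, the points $0, \infty, 1, -1$ are distinct modulo $\fp$, and $s$ is congruent to at most one of them. So $v_\fp(\varphi(s))$ is divisible by $2$ or by $3$. The same then holds for $k$, whence $k \neq 1$.
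\end{proof}

\begin{proof}[Proof of Theorem \ref{tExample}$(i)$ and $(ii)$]
It suffices to show that $t$ takes only finitely many values on $U_i(K)$.

Take $i = 1$ and assume the $abc$ conjecture over $K$. By \eqref{eZeros}, the primes with $v_\fp(t) \neq 0$ contribute at most $2 \, \mathrm{ht}(t)$ to $r(t^5)$. By Lemma \ref{lContact} and \eqref{eZeros}, the primes with $v_\fp(t^5 - 1) > 0$ contribute at most
$$
\tfrac{1}{2} \, \mathrm{ht}(t^5 - 1) + O(1) \leq \tfrac{5}{2} \, \mathrm{ht}(t) + O(1).
$$
Applying \eqref{eabc} with $u = t^5$ and $\epsilon = 1/10$, we find
$$
5 \, \mathrm{ht}(t) \leq \tfrac{11}{10} \cdot \tfrac{9}{2} \, \mathrm{ht}(t) + O(1) = \tfrac{99}{20} \, \mathrm{ht}(t) + O(1).
$$
Thus $\mathrm{ht}(t)$ is bounded, and Northcott's theorem gives $(i)$.

For $i = 2$ we argue as in Darmon--Granville \cite{DG}. We may enlarge $K$ so that it contains a primitive fifth root of unity $\zeta$. Put $q_j := (t - \zeta^j)/(t - 1)$ for $j \in \{1, 2\}$, and let $\fp \not\in \Sigma$. If $v_\fp(t) < 0$, then $q_j$ is a unit at $\fp$. Otherwise at most one of the five elements $t - \zeta^\ell$ has positive valuation, and that valuation is divisible by $6$ by Lemma \ref{lContact}. In both cases $6 \mid v_\fp(q_j)$.

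By the finiteness of the class group and the unit theorem, we can therefore write $q_j = e_j u_j^6$ with $u_j \in K^\ast$ and with $e_j$ in a fixed finite subset of $K^\ast$. The identity $(1 + \zeta) q_1 - q_2 = \zeta$ becomes
$$
(1 + \zeta) e_1 u_1^6 - e_2 u_2^6 = \zeta.
$$
This curve has genus $10$, so it has finitely many $K$-points by Faltings' theorem \cite{Fal}. Since $q_1$ determines $t$, part $(ii)$ follows.
\end{proof}

\subsection{Zero-cycles}
For the rest of the paper we work over $\C$. The group $\mu_6$ of sixth roots of unity acts on $U_1$ and $U_2$ by scaling $w$.

\begin{proof}[Proof of Theorem \ref{tExample}$(iii)$]
Let $z \in U_i(\C)$. Consider the curve through $z$ obtained by fixing $t$, and also $s$ if $i = 1$. Its smooth projective model $C$ is the cover of $E_t$ given by extracting a sixth root of a constant multiple of $f_6$. By Lemma \ref{lTate}$(b)$, this cover is connected and unramified. So $C$ has genus one and $\mu_6$ acts on it without fixed points, that is, by translations. Consequently $6([z] - [\xi z]) = 0$ in $\mathrm{Pic}(C)$ for every $\xi \in \mu_6$. Pushing forward to $S_i$ and summing over $\xi$, we obtain
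$$
36 \, [z] = 6 \sum_{\xi \in \mu_6} [\xi z] = 6 \, \rho_i^\ast [\rho_i(z)] \quad \text{in } \CH_0(S_i).
$$
The right hand side does not depend on $z$, because $B_i$ is rational. The points of the dense open subset $U_i$ generate $\CH_0(S_i)$, so the subgroup of classes of degree zero is killed by $36$. This subgroup is also divisible, being generated by images of Jacobians of curves. Hence it vanishes.
\end{proof}

\subsection{The fundamental group}
Put $\Gamma_1 := \pi_1(R^\circ)$, $\Gamma_2 := \pi_1(P^\circ)$ and $\Gamma := \Gamma_1 \times \Gamma_2$. Let $\psi: \Gamma \to \Z/6\Z$ send a loop to the winding number of $g \varphi$ along it. Then $\pi_1(U_1) = \ker \psi$, and this group surjects onto $\pi_1(S_1)$ because $U_1$ is a dense Zariski open subset of a smooth variety.

By a \emph{meridian} in $\Gamma_1$ we mean the boundary of a small holomorphic disc meeting $\overline{R} - R^\circ$ only at its centre, transversally to one of the curves in this set, joined to the base point by any path. Meridians in $\Gamma_2$ are defined in the same way. The value of $\psi$ on a meridian is the order of $g$, respectively $\varphi$, along the corresponding divisor. Since $\overline{R}$ and $\PP^1$ are simply connected, both $\Gamma_1$ and $\Gamma_2$ are generated by meridians.

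\begin{lemma}
\label{lDisc}
Let $\delta \in \Gamma_1$ and $\gamma \in \Gamma_2$ be meridians. Let $j, k \geq 0$ be integers with $\psi(\delta^j \gamma^k) = 0$. Then $\delta^j \gamma^k$ has trivial image in $\pi_1(S_1)$.
\end{lemma}

\begin{proof}
Let $\iota_1$ and $\iota_2$ be holomorphic maps from the closed unit disc that parametrize the two small discs. The map $u \mapsto (\iota_1(u^j), \iota_2(u^k))$ sends the punctured disc to $R^\circ \times P^\circ$, and its boundary is freely homotopic to $\delta^j \gamma^k$. As $\psi(\delta^j \gamma^k) = 0$, this map has six lifts to $U_1$. The element $\delta^j \gamma^k \in \pi_1(U_1)$ is freely homotopic to the boundary of one of them.

On such a lift, the coordinates $t, x, y, s$ are meromorphic at $u = 0$. So is $w^6$, and hence so is $w$. Since $S_1$ is projective, the lift extends to a map from the whole disc to $S_1$, and its boundary is null-homotopic there.
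\end{proof}

\begin{proof}[Proof of Theorem \ref{tExample}$(iv)$]
Let $M \subseteq \ker \psi$ be the subgroup generated by the elements of Lemma \ref{lDisc}. It is normal in $\Gamma$, because conjugates of meridians are meridians. We must show that $M = \ker \psi$. All equalities below are in $\Gamma/M$.

Let $\delta_0$ be a meridian of the curve $t = 1$. Then $\psi(\delta_0) = 1$, so $\delta_0^6 = 1$. Write $H$ for the subgroup of $\Gamma/M$ generated by $\delta_0$. For every meridian $\gamma \in \Gamma_2$ there is $j \geq 0$ with $\psi(\delta_0^j \gamma) = 0$, and then $\gamma = \delta_0^{-j}$. Hence $H$ contains the image of $\Gamma_2$.

Now let $\gamma_0$ and $\gamma_1$ be meridians of $s = 0$ and $s = 1$, so that $\psi(\gamma_0) = 3$ and $\psi(\gamma_1) = 2$. Let $\delta \in \Gamma_1$ be any meridian, and choose $k \geq 0$ with $\psi(\delta) \equiv -k \bmod 6$. Then
$$
\psi(\delta^3 \gamma_0^k) = \psi(\delta^2 \gamma_1^k) = 0.
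$$
It follows that $\delta^3 = \gamma_0^{-k}$ and $\delta^2 = \gamma_1^{-k}$ both lie in $H$. Therefore $\delta \in H$.

We conclude that $\Gamma/M = H$ has order at most $6$. Since $\psi$ is surjective, this forces $M = \ker \psi$. By Lemma \ref{lDisc}, the group $\pi_1(S_1)$ is trivial.
\end{proof}

\end{document}
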